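# A necessary and sufficient condition for the Deng–de Jeu extraction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and de Jeu proved that, under a local completeness and submetrisability hypothesis, a uo-convergent sequence can be extracted step by step from any topologically convergent net in a vector lattice. We replace their hypothesis by a strictly weaker one that is necessary and sufficient. We also strengthen the conclusion to absolute summability, with arbitrary weights, in the universal completion. Finally, we answer their question on Fatou topologies: the answer is yes for Dedekind complete lattices and no for σ-Dedekind complete ones.

## 1. Known and new results

Vector lattices are Archimedean, locally solid topologies are Hausdorff, and "neighbourhood" means neighbourhood of zero. Order convergence and uo-convergence are as in [DJ]. Index sets of nets have no largest element, the other case being trivial. We write $I_u$ for the ideal generated by $u$, and $E^{\mathrm u}$ for the universal completion of $E$.

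A sequence of neighbourhoods is *normal* if $V_{n+1}+V_{n+1}\subseteq V_n$ for all $n$. The *carrier* $C_\tau$ consists of the elements that are disjoint from $\bigcap_nV_n$ for some normal sequence of solid neighbourhoods.

We consider two properties of a locally solid vector lattice $(E,\tau)$.

* **Plain extraction.** Whenever $x_\alpha\xrightarrow{\tau}x$, there are $\alpha_1<\alpha_2<\cdots$ with $x_{\alpha_n}\xrightarrow{\rm uo}x$.
* **Adaptive extraction.** Whenever $x_\alpha\xrightarrow{\tau}x$, Player II has a winning strategy in the following game. In round $n$, Player I names an index $\tilde\alpha_n$. Player II replies with $\alpha_n>\tilde\alpha_n$, where also $\alpha_n>\alpha_{n-1}$ if $n>1$. Player II wins if $x_{\alpha_n}\xrightarrow{\rm uo}x$.

Adaptive extraction is the conclusion of the main theorem of [DJ]; see Theorem 4.1 and Remark 4.3 there.

### Previous results

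Earlier extraction theorems include [AB, Theorem 4.19], [DOT, Corollary 3.5 and Proposition 4.1] and [KT, Theorem 6.7]. The best general result I know is the following.

> **[DJ, Theorem 4.1].** Suppose that for every $u\in E_+$ the band generated by $u$ has a metrisable locally solid topology, coarser than $\tau$, in which $[0,u]$ is complete. Then $E$ and its regular sublattices have adaptive extraction.

This hypothesis forces $C_\tau=E$ [DJ, Proposition 3.7]. Deng and de Jeu deduce extraction for Fatou topologies with $C_\tau=E$. For o-Lebesgue topologies they prove that plain extraction is equivalent to $C_\tau=E$. In Remark 5.7(2) they ask whether, for Fatou topologies, $C_\tau=E$ is equivalent to plain extraction, or perhaps to adaptive extraction.

I know of no later characterisation or answer to this question, though I could not search the literature. Since Theorem 1 is an equivalence, it covers every other sufficient condition for adaptive extraction.

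### New results

An increasing sequence $(s_n)$ in $E_+$ *blows up at* $h>0$ if $s_n\wedge kh\uparrow kh$ for every $k\in\mathbb N$. It is *dominable* if it blows up at no $h>0$. This is Fremlin's notion [F], specialised to increasing sequences. Our hypothesis is:

> **(D)** One can assign to each nonempty finite set $D\subseteq E_+$ a $\tau$-continuous Riesz pseudonorm $\rho_D$ so that the following holds. If an increasing sequence in $E_+$ is $\rho_D$-Cauchy for every finite set $D$ of its own terms, then it is dominable.

The pseudonorms need not separate the points of any ideal, and the Cauchy sequences need not converge.

**Theorem 1.** *For every locally solid vector lattice $(E,\tau)$ the following are equivalent.*

* (a) *Condition (D) holds.*
* (b) *Adaptive extraction holds.*
* (c) *Let $x_\alpha\xrightarrow{\tau}x$, and let Player I also name a weight $\lambda_n>0$ in round $n$. Then II has a strategy such that every resulting play admits $w\in E^{\mathrm u}$ with*
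$$\sum_{n=1}^N\lambda_n|x_{\alpha_n}-x|\le w\qquad\text{for all }N.$$
* (d) *There is a map $W$ from finite, possibly empty, sequences in $E_+$ to neighbourhoods, such that every sequence $(y_n)$ in $E_+$ with $y_n\in W(y_1,\dots,y_{n-1})$ for all $n$ is uo-null.*

*These properties pass to finer locally solid topologies and to the coarser unbounded topology $\mathrm u\tau$. They also pass to every sublattice whose inclusion preserves countable suprema, in particular to regular sublattices.*

In (c) we get $|x_{\alpha_n}-x|\le w/\lambda_n$. This is relatively uniform convergence in $E^{\mathrm u}$ at any prescribed rate.

The next theorems make (D) concrete. They use the following separation condition, which every Fatou topology satisfies.

> **(S)** For every $h>0$, some neighbourhood contains no sequence $0\le h_n\uparrow h$.

Recall that $\tau$ is *σ-Fatou* if it has a base of solid neighbourhoods closed under suprema of increasing positive sequences.

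**Theorem 2.** *Each of the following implies (D).*

* (i) *For every $u\in E_+$, the ideal $I_u$ has a metrisable locally solid topology, coarser than $\tau$, in which every Cauchy sequence with $0\le h_n\uparrow h\le u$ converges to $h$.*
* (ii) *$\tau$ is σ-Fatou and $C_\tau=E$.*
* (iii) *$E$ has the countable sup property and (S) holds.*

The hypothesis of [DJ, Theorem 4.1] implies (i), because the topological limit of an increasing sequence is its supremum. So Theorems 1 and 2 contain that theorem.

**Theorem 3.** *For metrisable $\tau$ the following are equivalent.*

* (a) *Adaptive extraction holds.*
* (b) *Every increasing $\tau$-Cauchy sequence in $E_+$ is dominable.*
* (c) *$E$ is order dense in its completion for some metrisable locally solid topology coarser than $\tau$.*

*If $\tau$ is given by a lattice norm, the topology in (c) can be given by a lattice norm.*

A *π-base* of a vector lattice is a set of nonzero positive elements such that every $v>0$ dominates one of them.

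**Theorem 4.**

1. *Let $E$ have the countable sup property. Suppose that $E$ admits some o-Lebesgue topology, or that every principal ideal has a countable π-base. Then, for every locally solid topology on $E$, plain extraction, adaptive extraction and (S) are equivalent.*
2. *Let $E$ have the projection property and let $\tau$ be Fatou. Then plain extraction, adaptive extraction and $C_\tau=E$ are equivalent.*

Part 1 covers regular sublattices of $L^0(\mu)$ for σ-finite $\mu$, and $C(X)$ for separable metrisable $X$. Part 2 covers all Dedekind complete lattices.

**Theorem 5.**

1. *There is a complete, locally convex Fatou topology on a σ-Dedekind complete vector lattice that satisfies (D) and has $C_\tau\ne E$.*
2. *There is a nonzero locally convex-solid vector lattice that satisfies (D) and has $C_\tau=\{0\}$.*
3. *There is a normed lattice with plain extraction but without adaptive extraction.*

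Theorem 5(1) answers both versions of the question in [DJ] negatively, while Theorem 4(2) answers both positively under the projection property.

Having full carrier passes to sublattices and to finer topologies. Hence the first two examples cannot be obtained from [DJ, Theorem 4.1] by enlarging the lattice or coarsening the topology. In the second, the hypothesis of that theorem fails at every $u>0$.

I do not claim a characterisation of plain extraction beyond the classes in Theorem 4.

## 2. Preliminaries

A *Riesz pseudonorm* is a subadditive map $\rho:E\to[0,\infty)$ such that $\rho(x)\le\rho(y)$ when $|x|\le|y|$, and $\rho(tx)\to0$ as $t\to0$. We use these known facts.

**(F1)** A locally solid topology is generated by its continuous Riesz pseudonorms [AB, Theorem 2.28]. Hence, given countably many neighbourhoods, there is one continuous Riesz pseudonorm $\rho$ such that each of them contains a ball $\{\rho<\varepsilon\}$. Indeed, take a sum $\sum_i2^{-i}\min(\rho_i,1)$.

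**(F2)** $E^{\mathrm u}$ is Dedekind complete, and every disjoint positive family in it has a supremum. It contains $E$ as an order dense, hence regular, sublattice [AB, Chapter 7].

**(F3)** A net in a regular sublattice is uo-null there if and only if it is uo-null in the ambient lattice [GTX, Theorem 3.2].

**(F4)** If $y_n\ge0$, and $y_n\wedge y_k\to0$ in order for each fixed $k$, then $(y_n)$ is uo-null. This is [DJ22, Proposition 7.4], as applied at the end of the proof of [DJ, Theorem 4.1].

**(F5)** The completion of a locally solid vector lattice $E$ is a locally solid vector lattice. It contains $E$ as a sublattice, and its positive cone is the closure of $E_+$ [AB, Theorem 2.40].

**(F6)** Under the countable sup property, order bounded disjoint families of nonzero positive elements are countable [LZ, Theorem 29.3].

If $(s_n)$ blows up at $h$, then so does each subsequence. It also blows up at each $0<v\le h$, as one sees by taking infima with $kv$.

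Part (a) of the next lemma is known (see [F] and [AB, Chapter 7]); a proof is included for convenience.

**Lemma 6.** *Let $(s_n)$ be increasing in $E_+$.*

* (a) *It is dominable if and only if it is order bounded in $E^{\mathrm u}$.*
* (b) *If $2^j(s_{j+1}-s_j)\xrightarrow{\rm uo}0$, then it is dominable.*

*Proof.* (a) If $s_n\le w\in E^{\mathrm u}$ for all $n$ and $(s_n)$ blows up at $h$, then $kh\le w$ for all $k$. This is impossible.

Conversely, let $(s_n)$ be dominable. Let $P_v$ denote the projection of $E^{\mathrm u}$ onto the band generated by $v$. Call $0<v\in E$ *good* if $(P_vs_n)$ is order bounded in $E^{\mathrm u}$.

Given $0<h\in E$, there are $k$ and $0<v\in E$ with $v\le(kh-s_n)^+$ for all $n$. Dividing $v$ by $k$, we may assume $v\le h$. Since $v\perp(s_n-kh)^+$, we have $P_vs_n\le kh$. Thus every $h>0$ dominates a good element.

A maximal disjoint family $(v_i)$ of good elements therefore has trivial disjoint complement in $E^{\mathrm u}$. The elements $w_i=\sup_nP_{v_i}s_n$ are disjoint, so $w=\sup_iw_i$ exists. For all $i$ and $n$ we have $P_{v_i}(s_n-w)^+=0$. Hence $s_n\le w$.

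(b) Put $b_j=s_{j+1}-s_j$, and suppose $(s_n)$ blows up at $h$. Since $(2^jb_j)\wedge h\to0$ in order, there are $z\ge0$ and $m\ge1$ such that $h\not\le z$ and $(2^jb_j)\wedge h\le z$ for $j\ge m$.

Put $v=(h-z)^+$, so $0<v\le h$. For $j\ge m$ we have $v\le(h-2^jb_j)^+$, so $v$ is disjoint from $d_j=(b_j-2^{-j}h)^+$. For $n\ge m$,
$$s_n\le s_m+h+\sum_{m\le j<n}d_j,$$
and therefore $s_n\wedge kv\le s_m+h$ for every $k$. Blow-up at $v$ gives $kv\le s_m+h$ for all $k$, contradicting the Archimedean property. ∎

## 3. Proof of Theorem 1

Condition (d) is a version of Gruenhage's neighbourhood–point game [Gr]. We say that a sequence as in (d) *obeys* $W$.

### (a) ⇒ (c)

Write $s_n=\sum_{i\le n}\lambda_i|x_{\alpha_i}-x|$. In round $n$, Player II chooses a legal $\alpha_n$ so large that
$$\rho_D\big(\lambda_n|x_{\alpha_n}-x|\big)\le2^{-n}\quad\text{for all nonempty }D\subseteq\{s_1,\dots,s_{n-1}\}.$$
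This is possible because only finitely many continuous pseudonorms are involved.

For each finite set $D$ of terms of $(s_n)$, we then have $\rho_D(s_n-s_{n-1})\le2^{-n}$ for all large $n$. So $(s_n)$ is $\rho_D$-Cauchy. By (D) and Lemma 6(a), it is order bounded in $E^{\mathrm u}$.

### (c) ⇒ (b)

Take $\lambda_n=n$. Then $|x_{\alpha_n}-x|\le w/n$, and (F3) applies.

### (b) ⇒ (d)

We first build one net that encodes all ways of approaching zero. Let $\mathcal S$ be the family of all $S\subseteq E_+$ with $0\in\overline S$. Let $A$ consist of the triples $(\mathcal F,U,k)$, where $\mathcal F\subseteq\mathcal S$ is finite, $U$ is a neighbourhood, and $k\in\mathbb N$. Order $A$ coordinatewise by inclusion, reverse inclusion and the usual order.

For $\alpha=(\mathcal F,U,k)$, continuity of addition lets us choose $a(\alpha,S)\in S$, for $S\in\mathcal F$, such that
$$x_\alpha:=\sum_{S\in\mathcal F}a(\alpha,S)\in U.$$
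Then $x_\alpha\xrightarrow{\tau}0$. Fix a winning strategy of II for this net.

Given $S_1,\dots,S_n\in\mathcal S$, let I play $\tilde\alpha_i=(\{S_i\},E,1)$ for $i\le n$, and let $\alpha_n$ be II's last reply. Its first coordinate contains $S_n$, so we can define
$$\phi(S_1,\dots,S_n)=a(\alpha_n,S_n)\in S_n.$$
This element lies between $0$ and $x_{\alpha_n}$. Consequently
$$\phi(S_1,\dots,S_n)\xrightarrow{\rm uo}0\quad\text{for every sequence }(S_n)\text{ in }\mathcal S.\tag{1}$$

We now use Galvin's duality argument for point-open games [Ga]. For a finite sequence $p$ in $\mathcal S$, put $R(p)=\{\phi(p,S):S\in\mathcal S\}$. The set $S_0=E_+\setminus R(p)$ is not in $\mathcal S$, since otherwise $\phi(p,S_0)$ would lie in both $S_0$ and $R(p)$. So there is a neighbourhood $V(p)$ with
$$V(p)\cap E_+\subseteq R(p).$$

We recursively attach sequences $p(t)$ in $\mathcal S$ to certain finite sequences $t$ in $E_+$, starting with $p(\emptyset)=\emptyset$. When $p(t)$ is defined, set $W(t)=V(p(t))$. For each $y\in W(t)\cap E_+$, choose $S$ with $\phi(p(t),S)=y$, and set $p(t,y)=(p(t),S)$. For sequences $t$ that are never reached, set $W(t)=E$.

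If $(y_n)$ obeys $W$, this construction gives a single sequence $(S_n)$ with $y_n=\phi(S_1,\dots,S_n)$ for all $n$. By (1), $(y_n)$ is uo-null.

### (d) ⇒ (a)

For a finite $D\subseteq E_+$, let $Q_D$ be the countable set of positive elements in the rational span of $D$. By (F1), choose $\rho_D$ so that each neighbourhood
$$2^{-j}W(t)\qquad(j\in\mathbb N,\ t\text{ a finite sequence in }Q_D)$$
contains a $\rho_D$-ball.

Let $(s_n)$ be increasing in $E_+$ and $\rho_D$-Cauchy for each finite set $D$ of its terms. Put $Q=\bigcup_rQ_{\{s_1,\dots,s_r\}}$. For each finite sequence $t$ in $Q$ and each $j$, there is $N(t,j)$ such that
$$2^j(s_q-s_p)\in W(t)\qquad\text{for }q\ge p\ge N(t,j).\tag{2}$$

We cut the increments of $(s_n)$ into blocks and feed them alternately into two sequences obeying $W$. For indices $n_1<n_2<\cdots$ still to be chosen, write
$$y_j=2^j(s_{n_{j+1}}-s_{n_j})\in Q,\qquad t_j=(y_i:\ i<j,\ i\equiv j \bmod 2).$$
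The sequence $t_j$ involves only those $y_i$ with $i\le j-2$. It is therefore determined by $n_1,\dots,n_{j-1}$. So we can recursively choose $n_j$ larger than its predecessors, with $n_j\ge N(t_j,j)$.

By (2), $y_j\in W(t_j)$, however $n_{j+1}$ is chosen afterwards. Thus both $(y_{2j-1})$ and $(y_{2j})$ obey $W$. Both are uo-null, so $(y_j)$ is uo-null. By Lemma 6(b), $(s_{n_j})$ is dominable, and hence so is $(s_n)$.

### Permanence

Condition (D) clearly passes to finer topologies. If the inclusion of a sublattice $F$ preserves countable suprema, then blow-up in $F$ implies blow-up in $E$. Restricting the pseudonorms therefore proves (D) for $F$.

The topology $\mathrm u\tau$ has basic neighbourhoods $\{y:|y|\wedge u\in V\}$, where $u\in E_+$ and $V$ is a solid $\tau$-neighbourhood. Given $W$ for $\tau$, define $\mathrm u\tau$-neighbourhoods by
$$W'(y_1,\dots,y_{n-1})=\bigcap_{k<n}\big\{y:\ |y|\wedge y_k\in W(y_{k+1}\wedge y_k,\dots,y_{n-1}\wedge y_k)\big\}.$$
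If $(y_n)$ obeys $W'$, then for each $k$ the order bounded sequence $(y_n\wedge y_k)_{n>k}$ obeys $W$, so it is order null. By (F4), $(y_n)$ is uo-null. Thus $\mathrm u\tau$ satisfies (d). ∎

## 4. Proofs of Theorems 2 and 3

We use an analogue of Carathéodory's outer measure. Related constructions, and their connection with order density in a completion, go back to the *Notes on Banach function spaces* of Luxemburg and Zaanen.

A sequence $(c_n)$ in $E_+$ *covers* $h\in E_+$ if $h\wedge\sum_{i\le n}c_i\uparrow h$. For a Riesz pseudonorm $\rho$, put
$$\rho^*(x)=\inf\Big\{\sum_n\rho(c_n):\ (c_n)\text{ covers }|x|\Big\}.$$

**Lemma 7.**

* (a) *If $(c_n)$ covers $h$, then $\rho^*(h)\le\sum_n\rho^*(c_n)$.*
* (b) *$\rho^*$ is a Riesz pseudonorm with $\rho^*\le\rho$. It is a seminorm if $\rho$ is.*
* (c) *If $h\ge0$ and $\rho^*(h)<\varepsilon$, there is a $\rho$-Cauchy sequence $0\le h_n\uparrow h$ with $\rho(h_n)<\varepsilon$ for all $n$.*

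*Proof.* (a) Let $(c_{n,j})_j$ cover $c_n$, with $\sum_j\rho(c_{n,j})\le\rho^*(c_n)+\varepsilon2^{-n}$. For fixed $N$,
$$h\wedge\sum_{n\le N}\Big(c_n\wedge\sum_{j\le J}c_{n,j}\Big)\ \uparrow_J\ h\wedge\sum_{n\le N}c_n.$$
Hence the double family $(c_{n,j})$, in any enumeration, covers $h$. Let $\varepsilon\to0$.

(b) A cover of $h$ covers every element of $[0,h]$, which gives monotonicity. The cover $(|x|,0,0,\dots)$ gives $\rho^*\le\rho$. Subadditivity follows from (a), since $(|x|,|y|,0,\dots)$ covers $|x+y|$. If $\rho$ is homogeneous, scaling covers shows that $\rho^*$ is too.

(c) Take a cover with $\sum_n\rho(c_n)<\varepsilon$, and put $h_n=h\wedge\sum_{i\le n}c_i$. ∎

**Lemma 8.** *Suppose that for every $u\in E_+$ there is a continuous Riesz pseudonorm $\rho_u$ with $\rho_u^*(h)>0$ for all $0<h\le u$. Then (D) holds.*

*Proof.* Put $\rho_D=\sum_{u\in D}\rho_u$. Suppose that $(s_n)$ satisfies the Cauchy condition in (D) and blows up at $h$. Some term $u=s_m$ has $u\wedge h>0$. Replacing $h$ by $u\wedge h$, we may assume $h\le u$.

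Given $\varepsilon>0$, choose a subsequence $(t_n)$ of $(s_n)$ with $\sum_n\rho_u(t_{n+1}-t_n)<\varepsilon$. Then choose $k\in\mathbb N$ with $\rho_u(t_1/k)<\varepsilon$. Since $(t_n/k)\wedge h\uparrow h$, the sequence
$$t_1/k,\quad(t_2-t_1)/k,\quad(t_3-t_2)/k,\quad\dots$$
covers $h$. So $\rho_u^*(h)<2\varepsilon$ for every $\varepsilon>0$, a contradiction. ∎

### Proof of Theorem 2

Fix $u>0$. In each case we find the pseudonorm required by Lemma 8.

(i) Let $r$ be a Riesz pseudonorm generating the given topology on $I_u$. Then $\rho(x)=r(|x|\wedge u)$ is a $\tau$-continuous Riesz pseudonorm on $E$ that agrees with $r$ on $[-u,u]$. Suppose $0\le h\le u$ and $\rho^*(h)=0$. For each $\varepsilon>0$, the sequence from Lemma 7(c) converges to $h$ for $r$, so $r(h)\le\varepsilon$. Hence $h=0$.

(ii) Choose neighbourhoods $V_n$ with $u\perp\bigcap_nV_n$. After shrinking them, we may assume they are closed under suprema of increasing positive sequences. Choose $\rho$ for them by (F1). If $0\le h\le u$ and $\rho^*(h)=0$, then Lemma 7(c) gives $h\in\bigcap_nV_n$. Hence $h=0$.

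(iii) For a continuous Riesz pseudonorm $\rho$, put $N_\rho=\{x:\rho^*(x)=0\}$. By Lemma 7(a) and (b), this is an ideal closed under suprema of increasing positive sequences. By the countable sup property it is a band.

By (S), (F1) and Lemma 7(c), every $h>0$ lies outside some $N_\rho$. Since $N_\rho=N_\rho^{dd}$, there is then $0<v\le h$ with $v\perp N_\rho$.

Take a maximal disjoint family of elements $0<v_i\le u$, each disjoint from some $N_{\rho_i}$. By (F6) it is countable. Put $\rho=\sum_i2^{-i}\min(\rho_i,1)$. If $0<\varepsilon<1$ and $\sum_n\rho(c_n)<2^{-i}\varepsilon$, then $\sum_n\rho_i(c_n)<\varepsilon$. Hence $N_\rho\subseteq N_{\rho_i}$ for every $i$.

Any $0<h\le u$ in $N_\rho$ would thus be disjoint from all the $v_i$. An element $v\le h$ as above would then contradict maximality. ∎

### Proof of Theorem 3

(a) ⇒ (b). By Theorem 1, (D) holds. A $\tau$-Cauchy sequence is Cauchy for every continuous pseudonorm, so (b) follows.

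(b) ⇒ (c). Let $\rho$ be a Riesz pseudonorm generating $\tau$, taken to be the norm in the normed case. Suppose $h>0$ and $\rho^*(h)=0$. For each $i$, choose a cover $(c_{i,j})_j$ of $h$ with $\sum_j\rho(c_{i,j})\le2^{-i}$. Then $s_n=\sum_{i,j\le n}c_{i,j}$ is increasing and Cauchy. For $n\ge k$,
$$s_n\wedge kh\ \ge\ \sum_{i\le k}\Big(h\wedge\sum_{j\le n}c_{i,j}\Big)\ \uparrow_n\ kh.$$
So $(s_n)$ blows up at $h$, contradicting (b).

Thus $r=\rho^*$ defines a coarser metrisable locally solid topology, and $r$ is a lattice norm if $\rho$ is. Let $\widehat E$ be the corresponding completion, and let $0<z\in\widehat E$. By (F5), we can choose $x_n\in E_+$ converging to $z$ so quickly that $c_n=|x_{n+1}-x_n|$ satisfies $\sum_nr(c_n)<r(x_1)$.

By Lemma 7(a), $(c_n)$ does not cover $x_1$. Hence there is $0<v\in E$ with
$$v\le\Big(x_1-\sum_{i\le n}c_i\Big)^+\le x_{n+1}\qquad\text{for all }n.$$
It follows that $v\le z$. So $E$ is order dense in $\widehat E$.

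(c) ⇒ (a). The completion satisfies Theorem 2(i). By Theorem 1, adaptive extraction passes to its regular sublattice $E$, and then to the finer topology $\tau$. ∎

## 5. Proof of Theorem 4

In both parts, Theorems 1 and 2 show that the stated condition implies adaptive extraction, which implies plain extraction. It remains to derive the stated condition from plain extraction.

**Part 1.** Suppose that plain extraction holds and that (S) fails at $h>0$. Consider pairs $(U,k)$, with $U$ a neighbourhood and $k\in\mathbb N$. Declare $(U,k)<(U',k')$ when $U'\subseteq U$ and $k<k'$. This gives a directed set in which $k\to\infty$ along every strictly increasing sequence.

For each $U$, fix a sequence $0\le h_n^U\uparrow h$ in $U$. We will take $x_{(U,k)}$ to be a term of this sequence. Any such net is $\tau$-null and lies in $[0,h]$, so plain extraction yields an order null sequence $(z_j)$ from it.

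Suppose first that $E$ has an o-Lebesgue topology $\tau'$. Choose a $\tau'$-closed $\tau'$-neighbourhood $V$ with $h\notin V$. Choose the terms so that $h-x_{(U,k)}\in V$. Then $h-z_j\to h$ in $\tau'$, giving $h\in V$, a contradiction.

Suppose instead that $(p_i)$ is a countable π-base of $I_h$. Since $(h_n^U-h/2)^+\uparrow h/2$, we can choose the terms so that
$$(x_{(U,k)}-h/2)^+\wedge p_i>0\qquad\text{for all }i\le k.\tag{3}$$
As $(z_j)$ is order null, there is $y\ge0$ such that $h/2\not\le y$ and $z_j\le y$ for all large $j$. Choose $i$ with $p_i\le(h/2-y)^+$. Then $p_i\perp(z_j-h/2)^+$ for all large $j$, contradicting (3).

**Part 2.** Let $\mathcal B$ consist of the intersections of normal sequences of solid, order closed neighbourhoods. Each member of $\mathcal B$ is a band. Since $\tau$ is Fatou, every neighbourhood contains a member of $\mathcal B$. Moreover, $\mathcal B$ is closed under countable intersections: given normal sequences $(V_n^i)_n$, use $V_n=\bigcap_{i\le n}V_n^i$.

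Fix $u\in E_+$, and let $P_N$ be the band projection onto $N\in\mathcal B$. Order $\mathcal B$ by reverse inclusion. The net $x_{(N,k)}=P_Nu$, indexed by $\mathcal B\times\mathbb N$, is $\tau$-null. Plain extraction gives $N_j\in\mathcal B$ with $P_{N_j}u\xrightarrow{\rm uo}0$.

Put $N=\bigcap_jN_j\in\mathcal B$. Then $0\le P_Nu\le P_{N_j}u$ for every $j$, so $P_Nu=0$. Hence $u\in N^d\subseteq C_\tau$. ∎

## 6. Proof of Theorem 5

### Example 1: a Fatou topology without full carrier

Let $|\Gamma|=\aleph_2$. Let $E$ consist of the bounded functions $f:\Gamma\to\mathbb R$ that equal a constant $f(\infty)$ outside a countable set $S(f)$. This lattice is σ-Dedekind complete. Let $\tau$ be generated by the seminorms
$$p_T(f)=\sup_{\gamma\in T}|f(\gamma)|,\qquad T\subseteq\Gamma,\ |T|=\aleph_1.$$
Fix one such set $T_0$, and note that $|f(\infty)|\le p_{T_0}(f)$.

*The topology is Fatou.* Since $E$ contains every $\mathbf 1_{\{\gamma\}}$, a net decreasing to zero in $E$ does so pointwise. Order convergence therefore implies pointwise convergence, and the sets $\{p_T\le\varepsilon\}$ are order closed.

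*It is complete.* A Cauchy net converges to some function $f$, uniformly on every $T$. On each $T$, the function $f$ is a uniform limit of a sequence from $E$. So it is bounded on $T$ and constant off a countable subset of $T$. Considering $T\cup T_0$ shows that this constant $c$ does not depend on $T$. Thus $\{f\ne c\}$ has no subset of size $\aleph_1$, so it is countable. Also $f$ is bounded, because it is bounded on every countable set. Hence $f\in E$.

*The carrier is not $E$.* Any countably many neighbourhoods all contain $\mathbf 1_{\{\gamma\}}$ for every $\gamma$ outside some set of size $\aleph_1$. Hence $\mathbf 1\notin C_\tau$.

*Condition (D) holds.* Put $\rho_D=p_T$ with $T=T_0\cup\bigcup_{f\in D}S(f)$. Let $(s_n)$ satisfy the Cauchy condition in (D). Then $(s_n(\gamma))_n$ is bounded for $\gamma\in\bigcup_kS(s_k)$. For every other $\gamma$ it equals $(s_n(\infty))_n$, which is also bounded. Blow-up at $h$ would force $s_n(\gamma)\to\infty$ wherever $h(\gamma)>0$. So $(s_n)$ is dominable.

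### Example 2: trivial carrier

Let $X$ be the set of finite subsets of an uncountable set $\Gamma$. Let $E$ consist of the functions $f:X\to\mathbb R$ for which there is a countable $S(f)\subseteq\Gamma$ with $f(t)=f(t\cap S(f))$ for all $t\in X$. Give this vector lattice the topology of pointwise convergence.

*Condition (D) holds.* Let $\rho_D$ generate pointwise convergence on the countable set $\{t\in X:t\subseteq\bigcup_{f\in D}S(f)\}$. Let $(s_n)$ satisfy the Cauchy condition in (D), and put $S=\bigcup_nS(s_n)$. For every $t$, the sequence $s_n(t)=s_n(t\cap S)$ converges. The pointwise limit depends only on $t\cap S$, so it lies in $E$, and it bounds $(s_n)$. Hence $(s_n)$ is dominable.

*The carrier is trivial.* Given countably many neighbourhoods, there is a countable $S\subseteq\Gamma$ such that they all contain every $f\in E$ vanishing on the finite subsets of $S$. Let $u>0$, and choose $t_0$ with $u(t_0)>0$. Pick $\gamma\notin S\cup S(u)$, and let $e_\gamma$ be the indicator of $\{t:\gamma\in t\}$. Then $e_\gamma$ lies in all the given neighbourhoods, while $(u\wedge e_\gamma)(t_0\cup\{\gamma\})>0$. Thus $C_\tau=\{0\}$.

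### Example 3: plain but not adaptive extraction

The underlying space is modelled on Mathias–Prikry forcing. Fix a free ultrafilter $\mathcal U$ on $\mathbb N=\{1,2,\dots\}$. On the set $X$ of finite subsets of $\mathbb N$, the sets
$$[t,A]=\{t'\in X:t\subseteq t'\subseteq t\cup A\}\qquad(t\in X,\ A\in\mathcal U)$$
form a base of clopen sets for a topology. The indicator $e_k$ of $\{t:k\in t\}$ is continuous. On $E=C_b(X)$ put
$$\|f\|=\inf\Big\{a_0+\sum_{k\ge1}2^{-k}a_k:\ |f|\le a_0\mathbf 1+\sum_{k\ge1}a_ke_k\Big\},$$
where the coefficients are nonnegative and only finitely many are nonzero. This is a lattice seminorm. It is a norm because $|f(t)|\le2^{\max t}\|f\|$, with $\max\emptyset=0$.

*Adaptive extraction fails.* The sequence $s_n=e_1+\dots+e_n$ is Cauchy, since $\|e_k\|\le2^{-k}$. For every $k$, the set $\{t:|t|\ge k\}$ is dense in $X$. Hence $s_n\wedge k\mathbf 1\uparrow k\mathbf 1$ in $E$. So $(s_n)$ is not dominable, and Theorem 3 applies.

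*Plain extraction holds.* It suffices to treat a norm null net. Put $m_0=0$. Along strictly increasing indices, we choose terms $g_i$ of the net and integers $m_i>m_{i-1}$ such that
$$|g_i|\le2^{-i}\mathbf 1+\sum_{m_{i-1}<k\le m_i}a_{i,k}e_k\tag{4}$$
for suitable $a_{i,k}\ge0$. To do so, take $\|g_i\|<2^{-i-m_{i-1}}$ and a majorant witnessing this inequality. Its coefficients with $0\le k\le m_{i-1}$ have sum less than $2^{-i}$, which gives (4) for large enough $m_i$.

The blocks $(m_{i-1},m_i]$ partition $\mathbb N$. So either the union of the even blocks or the union of the odd blocks is not in $\mathcal U$. Call that union $M$, and keep only the corresponding $g_i$.

On $[t,\mathbb N\setminus M]$, every $e_k$ with $k\in M\setminus t$ vanishes. Thus, if $O$ is a finite union of such sets, (4) gives $|g_i|\le2^{-i}$ on $O$ for all large retained $i$. For $y\in E_+$ and $l\in\mathbb N$ we therefore have, eventually,
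$$|g_i|\wedge y\le l^{-1}\mathbf 1+\|y\|_\infty\mathbf 1_{X\setminus O}.$$
The right-hand sides, indexed by $(l,O)$, decrease to zero. Hence the retained sequence is uo-null. ∎

**Remark.** Example 3 shows that the implication (2) ⇒ (1) of [DJ, Lemma 2.3], which is used in their Remark 4.5, must be read with all $\tilde\alpha_n$ fixed in advance. That is what its proof gives. The proof of [DJ, Theorem 4.1] is adaptive and does not use that lemma.

## References

* [AB] C. D. Aliprantis and O. Burkinshaw, *Locally Solid Riesz Spaces with Applications to Economics*, 2nd ed., AMS, 2003.
* [DJ] Y. Deng and M. de Jeu, *Embedded unbounded order convergent sequences in topologically convergent nets in vector lattices*, arXiv, September 2023.
* [DJ22] Y. Deng and M. de Jeu, *Vector lattices with a Hausdorff uo-Lebesgue topology*, J. Math. Anal. Appl. 505 (2022).
* [DOT] Y. Deng, M. O'Brien and V. G. Troitsky, *Unbounded norm convergence in Banach lattices*, Positivity 21 (2017).
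* [F] D. H. Fremlin, *Inextensible Riesz spaces*, Math. Proc. Cambridge Philos. Soc. 77 (1975).
* [Ga] F. Galvin, *Indeterminacy of point-open games*, Bull. Acad. Polon. Sci. 26 (1978).
* [Gr] G. Gruenhage, *Infinite games and generalizations of first-countable spaces*, General Topology Appl. 6 (1976).
* [GTX] N. Gao, V. G. Troitsky and F. Xanthos, *Uo-convergence and its applications to Cesàro means in Banach lattices*, Israel J. Math. 220 (2017).
* [KT] M. Kandić and M. A. Taylor, *Metrizability of minimal and unbounded topologies*, J. Math. Anal. Appl. 466 (2018).
* [LZ] W. A. J. Luxemburg and A. C. Zaanen, *Riesz Spaces I*, North-Holland, 1971.
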